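\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainalt}{Theorem~\ref{thrm:alt}}
\newtheorem*{mainV}{Corollary~\ref{cor:V}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fbr}{F_{\operatorname{br}}}
\newcommand{\Vbr}{V_{\operatorname{br}}}
\newcommand{\Pbr}{P_{\operatorname{br}}}
\newcommand{\ov}[1]{\overline{#1}}

\numberwithin{equation}{section}

\begin{document}

\title[The Alternative for the braided Thompson groups]{A short proof of the normal subgroup Alternative for the braided Thompson groups}
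\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Zaremsky proved that a normal subgroup of the braided Thompson group $\Fbr$ either maps trivially to $F$ or contains $[\Fbr,\Fbr]$, and deduced that every proper normal subgroup of $\Vbr$ maps trivially to $V$. We give short proofs of both statements that use no presentation of either group. They rest on one identity, which says that a diagram can be slid along a strand of another diagram.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Thompson's groups have very few normal subgroups: $V$ is simple, and every non-trivial normal subgroup of $F$ contains $[F,F]$. Their braided relatives are the group $\Vbr$ of Brin \cite{brin07} and Dehornoy \cite{dehornoy06}, and its subgroup $\Fbr$, due to Brady, Burillo, Cleary and Stein \cite{brady08}. Forgetting the braiding maps $\Vbr$ onto $V$ and $\Fbr$ onto $F$. The two maps have the same kernel $\Pbr$, a directed union of pure braid groups.

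Although $\Pbr$ contains many normal subgroups of $\Vbr$ and $\Fbr$, Zaremsky showed that the normal subgroups not inside $\Pbr$ are as restricted as in the classical case. The purpose of this note is to give a short proof of his theorem \cite[Theorem~2.1]{zaremsky18}:

\begin{mainalt}
 If $N\triangleleft\Fbr$ and $N\not\le\Pbr$, then $[\Fbr,\Fbr]\le N$.
\end{mainalt}

The same method gives its companion \cite[Corollary~2.8]{zaremsky18}, which had been conjectured by Bux:

\begin{mainV}
 If $N\triangleleft\Vbr$ and $N\not\le\Pbr$, then $N=\Vbr$.
\end{mainV}

The only earlier proof we know is the original one, and recent work, such as Zhao's proof that both groups are Hopfian \cite{zhao26}, quotes the results from there. That proof has two halves. One half finds a non-trivial element of $F$ in $N$. It attaches a set of ``essential endpoints'' to each element of $\Pbr$, proves a commuting criterion in terms of this set, and then constructs a suitable conjugator in two cases. The other half shows that killing $[F,F]$ makes $\Fbr$ abelian, by a generator-by-generator calculation in the infinite presentation from \cite{brady08}, which has nineteen families of relations. The statement for $\Vbr$ requires in addition a lemma of Bux and Sonkin \cite[Lemma~20]{bux08}, which is also proved from a presentation.

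We keep Zaremsky's division into two halves and replace the argument for each. The first half becomes a single commutator. For the second, we show that once $[F,F]$ is killed, every pure braid that leaves its first or its last strand alone becomes central. This covers all but one of Artin's generators of the pure braid group $PB_n$, and a central subgroup together with one more element generates an abelian group. Beyond the definitions, we need only two classical facts about $F$ and Artin's generating set. No result of \cite{zaremsky18} or \cite{bux08} is used.

Several ingredients are borrowed. The local copies of Definition~\ref{def:copy} are standard; versions for the braided groups appear in \cite{brady08,zaremsky_geom,flz24}. Lemma~\ref{lem:slide} is the familiar fact that a braid slides along a cable, and the case $g\in\Pbr$, $h\in F$ is contained in the commuting criterion \cite[Proposition~2.5]{zaremsky18}. Taking a commutator with an element of small support is a device going back to Higman \cite{higman54} and Epstein \cite{epstein70}, and has been applied to other extensions of Thompson groups in \cite[Theorem~2.1]{wwzz} and \cite[Theorem~3.6]{fwz26}. The last step for $\Vbr$ is a diagrammatic form of the calculation of Bux and Sonkin. What we believe to be new is the centrality argument in Proposition~\ref{prop:abelian}.

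Section~\ref{sec:background} sets up the diagrams and proves the sliding identity. Section~\ref{sec:alternative} contains the proofs of the two results above. We do not revisit the other topics of \cite{zaremsky18}, namely the invariant $\Sigma^1(\Fbr)$ and the normal subgroups inside $\Pbr$.

\section{The braided Thompson groups}\label{sec:background}

This section fixes our conventions, lists the three results we quote, and establishes the identity behind all the later arguments.

\subsection{Definitions and conventions}

Trees are finite, rooted, planar and binary. We name their vertices by binary words: the root is the empty word, and the left and right children of $u$ are $u0$ and $u1$. If $u$ is a leaf of $T$, then $T\cup_u S$ is the tree obtained by attaching the root of the tree $S$ at $u$. Braids are read from top to bottom. The braid group $B_n$ has standard generators $\sigma_1,\dots,\sigma_{n-1}$, and $PB_n$ is its subgroup of pure braids.

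A \emph{diagram} is a triple $(T_-,b,T_+)$, where $T_-$ and $T_+$ are trees with $n$ leaves and $b\in B_n$. Each strand of $b$ joins a leaf of $T_-$, at the top, to a leaf of $T_+$, at the bottom. An \emph{expansion} replaces one strand by two parallel strands and attaches a caret to the leaf at each end of that strand. The group $\Vbr$ consists of the diagrams modulo expansions, with product
$$(T_-,b,T)(T,c,T_+)=(T_-,bc,T_+)\text{;}$$
see \cite{brady08}. The diagrams with $b$ pure form the subgroup $\Fbr$. Those of the form $(T,p,T)$ with $p$ pure form $\Pbr$, and those with $b=1$ form a copy of $F$. For any tree $S$ with $n$ leaves we have
\begin{equation}\label{eq:factor}
 (T_-,b,T_+)=(T_-,1,S)\,(S,b,S)\,(S,1,T_+)\text{,}
\end{equation}
and the two outer factors lie in $F$.

Each word $u$ corresponds to a dyadic interval $I_u$. The empty word corresponds to $[0,1]$, and $I_{u0}$ and $I_{u1}$ are the left and right halves of $I_u$. As usual, we identify $(T_-,1,T_+)\in F$ with the homeomorphism of $[0,1]$ that carries the intervals of the leaves of $T_+$, affinely and in order, onto those of $T_-$.

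\subsection{Facts about $F$ and $PB_n$}

\begin{cit}\cite[Theorems~4.1 and~4.3]{cfp96}\label{cit:F}
 \begin{enumerate}
  \item The subgroup $[F,F]$ consists of the elements of $F$ that are the identity near $0$ and near $1$.
  \item Every non-trivial normal subgroup of $F$ contains $[F,F]$.
 \end{enumerate}
\end{cit}

\begin{cit}[Artin]\cite[Section~1.3]{kassel08}\label{cit:artin}
 The group $PB_n$ is generated by the braids
 $$A_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\qquad(1\le i<j\le n)\text{.}$$
\end{cit}

\subsection{Local copies}

\begin{definition}[Local copy]\label{def:copy}
 Let $h=(S_-,q,S_+)\in\Vbr$ and let $u$ be a word. Choose a tree $T$ having $u$ as a leaf, and set
 $$h_u=(T\cup_u S_-,\,\widetilde q,\,T\cup_u S_+)\text{.}$$
 Here $\widetilde q$ is $q$ with a straight strand added, on the left or right as appropriate, for each leaf of $T$ other than $u$.
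\end{definition}

This does not depend on the choices. Expanding the diagram of $h$ expands that of $h_u$. Also, every choice of $T$ arises from the smallest one by adding carets away from $u$, which only expands straight strands.

If $h\in\Fbr$ then $h_u\in\Fbr$. If $f\in F$, then $f_u\in F$ acts as a rescaled copy of $f$ on $I_u$ and as the identity elsewhere. In particular $f_0f_1$ has the same slopes as $f$ at $0$ and at $1$, so Citation~\ref{cit:F}(1) gives
\begin{equation}\label{eq:ends}
 f\equiv f_0f_1 \pmod{[F,F]}\qquad\text{for all } f\in F\text{.}
\end{equation}

\begin{lemma}[Sliding]\label{lem:slide}
 Let $g=(T_-,b,T_+)\in\Vbr$, and suppose that a strand of $b$ joins the leaf $u$ of $T_-$ to the leaf $v$ of $T_+$. Then $gh_vg^{-1}=h_u$ for all $h\in\Vbr$.
\end{lemma}

\begin{proof}
 Write $h=(S_-,q,S_+)$ with $q\in B_m$, and let $b'$ be $b$ with the given strand replaced by a cable of $m$ parallel strands. By repeated expansion, $g=(T_-\cup_u S,b',T_+\cup_v S)$ for every tree $S$ with $m$ leaves. Take $S=S_-$ to compute $gh_v$, and $S=S_+$ to compute $h_ug$. Both products have top tree $T_-\cup_u S_-$ and bottom tree $T_+\cup_v S_+$. The braid of the first is $b'$ with $q$ inserted at the bottom of the cable, and the braid of the second is $b'$ with $q$ inserted at the top of the cable. Sliding $q$ along the cable is an isotopy between them (Figure~\ref{fig:slide}), so $gh_v=h_ug$.
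\end{proof}

\begin{figure}[htb]
 \begin{tikzpicture}[line width=0.8pt]
  \foreach \d in {0,4}{
   \begin{scope}[xshift=\d cm]
    \draw (1.6,3) -- (1.6,2.2) to[out=-90,in=90] (0,0.8) -- (0,0);
    \foreach \s in {0,0.3,0.6}{
     \draw[white,line width=4pt] (\s,2.2) to[out=-90,in=90] (\s+1,0.8);}
    \foreach \s in {0,0.3,0.6}{
     \draw (\s,3) -- (\s,2.2) to[out=-90,in=90] (\s+1,0.8) -- (\s+1,0);}
    \node at (0.3,3.3) {$u$};
    \node at (1.3,-0.3) {$v$};
   \end{scope}}
  \draw[fill=white] (0.85,0.15) rectangle (1.75,0.7);
  \node at (1.3,0.42) {$q$};
  \node at (2.8,1.5) {$=$};
  \draw[fill=white] (3.85,2.3) rectangle (4.75,2.85);
  \node at (4.3,2.57) {$q$};
 \end{tikzpicture}
 \caption{The braids of $gh_v$ (left) and $h_ug$ (right).}\label{fig:slide}
\end{figure}

\section{The Alternative}\label{sec:alternative}

We treat $\Fbr$ first and return to $\Vbr$ at the end of the section.

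\begin{theorem}[Zaremsky's Alternative for $\Fbr$]\label{thrm:alt}
 If $N\triangleleft\Fbr$ and $N\not\le\Pbr$, then $[\Fbr,\Fbr]\le N$.
\end{theorem}

We begin with the case where $N$ is already known to contain $[F,F]$.

\begin{proposition}\label{prop:abelian}
 If $N\triangleleft\Fbr$ and $[F,F]\le N$, then $Q=\Fbr/N$ is abelian.
\end{proposition}

\begin{proof}
 Bars denote images in $Q$. By hypothesis, $\ov F$ is abelian.

 \smallskip
 \emph{Step 1: Let $h\in\Fbr$ and $u\in\{0,1\}$. If $\ov{h_u}$ commutes with $\ov F$, then it is central in $Q$.}
 Take any $(T_-,p,T_+)\in\Fbr$, expanded so as to have $n\ge2$ strands, and choose a tree $S$ with $n$ leaves, one of which is $u$. Since $p$ is pure, a strand of $(S,p,S)$ joins $u$ to $u$, so $(S,p,S)$ commutes with $h_u$ by Lemma~\ref{lem:slide}. The other two factors in \eqref{eq:factor} lie in $F$. Hence $\ov{h_u}$ commutes with the image of $(T_-,p,T_+)$.

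 \smallskip
 \emph{Step 2: The subgroup $\ov F$ is central, as are $\ov{h_0}$ and $\ov{h_1}$ for all $h\in\Fbr$.}
 For $f\in F$, the elements $\ov{f_0}$ and $\ov{f_1}$ lie in the abelian group $\ov F$, so they are central by Step~1. By \eqref{eq:ends}, $\ov f=\ov{f_0}\,\ov{f_1}$ is central too. Now that $\ov F$ is central, Step~1 applies to every $h\in\Fbr$.

 \smallskip
 \emph{Step 3: Any two elements of $Q$ commute.}
 Represent them by diagrams with the same number $n\ge2$ of strands. For a tree $T$ with $n$ leaves, let $\theta\colon PB_n\to Q$ be the homomorphism sending $p$ to the image of $(T,p,T)$. Different choices of $T$ differ by conjugation in $\ov F$, which is central, so $\theta$ is independent of $T$. By \eqref{eq:factor}, both of our elements lie in $\ov F\,\theta(PB_n)$.

 If $(i,j)\ne(1,n)$, then $A_{i,j}$ is a braid $q\in PB_{n-1}$ with a straight strand added on the right (if $j<n$) or on the left (if $i>1$). So $\theta(A_{i,j})$ equals $\ov{h_0}$ or $\ov{h_1}$, where $h=(S,q,S)$ and $S$ is any tree with $n-1$ leaves. It is therefore central. By Citation~\ref{cit:artin}, the group $\ov F\,\theta(PB_n)$ is generated by central elements and the single element $\theta(A_{1,n})$, so it is abelian.
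\end{proof}

It remains to find $[F,F]$ inside $N$. This works in the same way for both groups.

\begin{lemma}\label{lem:find_F}
 Let $N$ be a normal subgroup of $\Fbr$ or of $\Vbr$. If $N\not\le\Pbr$, then $[F,F]\le N$.
\end{lemma}

\begin{proof}
 Take $g=(T_-,b,T_+)\in N\setminus\Pbr$. Some strand joins a leaf $u$ of $T_-$ to a leaf $v\ne u$ of $T_+$, since otherwise $T_-=T_+$ and $b$ is pure. Let $x\in F$ be the element with a three-leaf diagram whose two trees are distinct, taken in either order; it moves every point of $(0,1)$. By Lemma~\ref{lem:slide},
 $$x_ux_v^{-1}=g\,(x_vg^{-1}x_v^{-1})\in N\cap F\text{.}$$
 The points moved by $x_u$ and by $x_v$ form the interiors of $I_u$ and $I_v$ respectively, so $x_u\ne x_v$. Thus $N\cap F$ is a non-trivial normal subgroup of $F$, and Citation~\ref{cit:F}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:alt}]
 Lemma~\ref{lem:find_F} gives $[F,F]\le N$, so $\Fbr/N$ is abelian by Proposition~\ref{prop:abelian}.
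\end{proof}

In $\Vbr$ a strand may join an outermost leaf to an inner one, and this makes the quotient collapse completely.

\begin{corollary}[Zaremsky's Alternative for $\Vbr$]\label{cor:V}
 If $N\triangleleft\Vbr$ and $N\not\le\Pbr$, then $N=\Vbr$.
\end{corollary}

\begin{proof}
 By Lemma~\ref{lem:find_F}, $[F,F]\le N$. Let $f\in F$. The element $f_{01}$ is supported in $[\frac14,\frac12]$, so it lies in $[F,F]$. For each $u\in\{0,1\}$ there is a three-strand diagram in which a strand joins $u$ to $01$, so $f_0$ and $f_1$ are conjugate to $f_{01}$ by Lemma~\ref{lem:slide}. Hence $f_0,f_1\in N$, and $f\in N$ by \eqref{eq:ends}. Thus $F\le N$.

 By \eqref{eq:factor}, the image of $(T_-,b,T_+)$ in $\Vbr/N$ now depends only on $b\in B_n$. Call it $\theta_n(b)$. Each $\theta_n$ is a homomorphism, and $\theta_{n+1}(b')=\theta_n(b)$ whenever $b'$ arises from $b$ by doubling a strand. Let $n\ge3$ and consider $\sigma_1\in B_n$. Doubling its last strand gives $\sigma_1\in B_{n+1}$, while doubling the strand whose top end is in position $2$ gives $\sigma_1\sigma_2$. Hence $\theta_{n+1}(\sigma_2)=1$. All the $\sigma_i$ are conjugate in $B_{n+1}$, so $\theta_{n+1}$ is trivial. Every element of $\Vbr$ has a diagram with at least four strands, so $N=\Vbr$.
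\end{proof}

\begin{remark}
 The simplicity of $V$ was not used, and it follows from Corollary~\ref{cor:V}. Indeed, the preimage in $\Vbr$ of a non-trivial normal subgroup of $V$ is not contained in $\Pbr$, so it is all of $\Vbr$.
\end{remark}

\end{document}
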